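\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Eff}{Eff}

\begin{document}

\title{Syzygies and exceptional resolutions of sheaves on $\PP^2$ via the Euler sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leal, Lozano Huerta and Ryan proved that the minimal free resolution of a general semi-stable sheaf on $\PP^2$ is a mapping cone built from the objects that destabilize it along the collapsing Bridgeland wall. We give a short proof of their theorem, in its precise form valid for every sheaf. The existence and the minimality of the cone follow from a single condition on $H^1$, so the resolutions of the exceptional bundles involved never have to be computed.
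\end{abstract}

\maketitle

\section{Introduction}

\noindent
The generators of a torsion-free sheaf $U$ on $\PP^2$, and the syzygies among them, are recorded by its minimal free resolution
\[0\longrightarrow U_1\overset{M}{\longrightarrow}U_0\longrightarrow U\longrightarrow 0,\]
in which $U_0$ and $U_1$ are sums of line bundles. When $U$ is general in a moduli space $M(\xi)$ of semi-stable sheaves, it has a second resolution, by exceptional bundles, which governs the effective cone of $M(\xi)$ \cite{Hui,CHW}. Leal, Lozano Huerta and Ryan \cite{LLR} found that the second resolution is visible inside the first, as a block decomposition
\begin{equation}\label{block}
M=\left(\begin{array}{c|c}0&A\\ \hline B&C\end{array}\right).
\end{equation}
Their proof computes the resolutions of the exceptional bundles and assembles them. This note answers the following.

\medskip
\textbf{Question:} \textit{Which property of the bundles is responsible for the decomposition \eqref{block}?}

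\medskip\noindent
Consider, for instance, a general set $Z$ of $18$ points. Its ideal sheaf has minimal free resolution
\[0\longrightarrow\OO(-7)^3\xrightarrow{\ \binom{A}{C}\ }\OO(-6)\oplus\OO(-5)^3\longrightarrow\mathcal I_Z\longrightarrow0,\]
where $A$ is a row of three independent linear forms. The kernel of $A$ is $\Omega(-6)$, and restricting $C$ to it gives the exceptional resolution
\[0\longrightarrow\Omega(-6)\overset{f}{\longrightarrow}\OO(-5)^3\longrightarrow\mathcal I_Z\longrightarrow0.\]
To go back, one needs two facts: $f$ extends to a map $C$ on $\OO(-7)^3$, and $C$ has no nonzero constant entries. We will see that, in general, the first fact is controlled by $H^1$ after tensoring with the bundles $\OO(a)$, and the second by $H^1$ after tensoring with the bundles $\Omega(a)$. This gives a short proof of the main theorem of \cite{LLR}.

\begin{thmA}[{\cite{LLR}}; see Theorem \ref{main}]
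Let $M(\xi)$ have Picard rank $2$. For general $U\in M(\xi)$, lying outside the stable base locus of the primary extremal chamber of $\Eff M(\xi)$ is equivalent to the following: the minimal free resolution of $U$ contains that of the object which destabilizes $U$ along the collapsing wall.
\end{thmA}

\subsection{Detailed results}
Write $E_s$ for the exceptional bundle of slope $s$. An exceptional slope $\gamma=\alpha\cdot\beta$ comes with two neighbors $\alpha<\gamma<\beta$ (Section \ref{exc}). The \textit{generalized Gaeta resolutions} attached to $\gamma$ are the exact sequences
\begin{gather}
0\longrightarrow E_{-\alpha-3}^k\longrightarrow E_{-\beta}^l\oplus E_{-\gamma}^m\longrightarrow U\longrightarrow0,\label{pos}\\
0\longrightarrow E_{-\gamma-3}^m\oplus E_{-\alpha-3}^k\longrightarrow E_{-\beta}^l\longrightarrow U\longrightarrow0,\label{neg}\\
0\longrightarrow E_{-\alpha-3}^k\longrightarrow E_{-\beta}^l\longrightarrow U\longrightarrow0.\label{zero}
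\end{gather}

\noindent
We denote by $F_\bullet=[F_1\to F_0]$ the minimal free resolution of a sheaf $F$, placed in degrees $-1,0$. For a vector bundle $W$, we denote by $W^\bullet=[W^0\to W^1]$ the dual of the minimal free resolution of $W^*$, placed in degrees $0,1$. The following terms come from \cite[Definition 1.1]{LLR}.

\begin{definition}
Up to isomorphism of complexes, a two-term complex of sums of line bundles is
\begin{itemize}
\item \textit{$F$-admissible}, with residual complex $R$, if it is the cone of a map $R[-1]\to F_\bullet$;
\item \textit{$W$-residual}, with residual complex $R$, if it is the cone of a map $W^\bullet\to R$;
\item an \textit{$(F,W)$-cone} if it is the cone of a map $W^\bullet\to F_\bullet$.
\end{itemize}
\end{definition}

\noindent
Each condition says that the differential can be put in the form \eqref{block}. In the first, $B$ is the map of $F_\bullet$ and $A$ is the map of $R$. In the second, $A$ is the map of $W^\bullet$ and $B$ is the map of $R$. In the third, $B$ and $A$ are the maps of $F_\bullet$ and $W^\bullet$. The precise form of Theorem A is \cite[Theorem 1.2]{LLR}, which we prove without assuming $U$ semi-stable or $\gamma$ related to $U$.

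\begin{theorem}\label{main}
Let $U$ be a torsion-free sheaf on $\PP^2$, let $\gamma=\alpha\cdot\beta$ be an exceptional slope, and let $k,l,m\geq0$.
\begin{enumerate}
\item[(a)] Resolution \eqref{pos} exists if and only if $U_\bullet$ is $E_{-\gamma}^m$-admissible with residual complex an $(E_{-\beta}^l,E_{-\alpha-3}^k)$-cone.
\item[(b)] Resolution \eqref{neg} exists if and only if $U_\bullet$ is $E_{-\gamma-3}^m$-residual with residual complex an $(E_{-\beta}^l,E_{-\alpha-3}^k)$-cone.
\item[(c)] Resolution \eqref{zero} exists if and only if $U_\bullet$ is an $(E_{-\beta}^l,E_{-\alpha-3}^k)$-cone.
\end{enumerate}
Suppose moreover that $U\in M(\xi)$ has the generalized Gaeta resolution of $\xi$, and let $S\to U\to Q\to\cdot$ be the associated triangle, which defines the collapsing wall (Section \ref{gaeta}). Then $U_\bullet$ is the mapping cone of the map $Q[-1]\to S$, with $S$ represented by $S_\bullet$.
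\end{theorem}

\noindent
The proof rests on one invariant. The bundles $\OO(a)=E_a$ and $\Omega(a)=E_{a-3/2}$ are the exceptional bundles with slope in $\frac12\ZZ$. For a vector bundle $V$, set
\[\Sigma(V)=\{\,t\in\tfrac12\ZZ\ :\ H^1(V\otimes E_t)\neq0\,\}.\]
If $\Sigma(F)$ and $\Sigma(W)$ are disjoint, then a sequence $0\to W\to F\to U\to0$ exists exactly when $U_\bullet$ is an $(F,W)$-cone (Proposition \ref{criterion}). For the two bundles in a generalized Gaeta resolution, disjointness follows from a comparison of slopes (Lemma \ref{disjoint}).

\medskip\noindent
\textbf{Relation to existing literature:} The theorem and the use of a mapping cone are due to Leal, Lozano Huerta and Ryan \cite{LLR}; an earlier version is in \cite{LLR21}. They also use the fact that $\alpha$ and $\beta$ usually lie between consecutive elements of $\frac12\ZZ$. Their argument finds the Betti numbers of the exceptional bundles from the Beilinson spectral sequence, with cases depending on the rank of $E_\gamma$ and the fractional part of $\gamma$. It then lifts morphisms from the derived category by a variant of \cite[Lemma 5.4]{CHW}, twice in Parts (a) and (b), and reads off minimality from the Betti numbers. Proposition \ref{criterion} replaces all of these steps, and is the contribution of this note. We do not treat the results of \cite{LLR} on movable cones.

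\medskip\noindent
The tools are classical. Detecting generators by twists of $\Omega$ is the first case of the kernel bundle description of syzygies \cite{Laz}, and the link between $W^\bullet$ and the groups $H^1(W(a))$ goes back to Horrocks \cite{Ho}. The only cohomological input on exceptional bundles is a vanishing theorem of Dr\'ezet \cite{Dr}, which also underlies the Betti numbers used in \cite{LLR}. As in that paper, the Bridgeland interpretation of the triangle $S\to U\to Q$ is quoted from \cite{CHW}. It plays no role in Parts (a)--(c).

\section*{Organization of the paper}
\noindent
Section \ref{prelim} fixes notation and states the results we quote. Section \ref{proof} proves the criterion and deduces Theorem \ref{main} and Theorem A.

\section{Preliminaries}\label{prelim}

\noindent
All sheaves are coherent sheaves on the complex projective plane, and $\Omega$ is the cotangent bundle. Note that $\Omega^*\cong\Omega(3)$.

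\subsection{Minimal free resolutions}
Call a sheaf \textit{free} if it is a direct sum of line bundles, and call a map of free sheaves \textit{minimal} if its matrix has no nonzero constant entry. There is no $\Ext^1$ between free sheaves.

\medskip\noindent
For a torsion-free sheaf $F$, the graded module $\bigoplus_aH^0(F(a))$ has projective dimension at most one, and its minimal resolution sheafifies to $F_\bullet$; see \cite{E}. Any resolution of $F$ by two free sheaves stays exact on twisted global sections. Hence it is isomorphic to $F_\bullet$ as soon as its map is minimal. Dually, for a vector bundle $W$, the complex $W^\bullet$ is characterized as a minimal surjection of free sheaves with kernel $W$. We name the maps as follows:
\[0\longrightarrow F_1\overset{B}{\longrightarrow}F_0\overset{p}{\longrightarrow}F\longrightarrow0,\qquad\quad
0\longrightarrow W\overset{i}{\longrightarrow}W^0\overset{A}{\longrightarrow}W^1\longrightarrow0.\]

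\noindent
A map of complexes $W^\bullet\to F_\bullet$ is simply a map $C\colon W^0\to F_0$, and its cone is the map $M\colon F_1\oplus W^0\to W^1\oplus F_0$ given by \eqref{block}. Since $B$ is injective and $A$ is surjective, the snake lemma gives an exact sequence
\begin{equation}\label{snake}
0\longrightarrow\ker M\longrightarrow W\xrightarrow{\ pCi\ }F\longrightarrow\coker M\longrightarrow0.
\end{equation}

\subsection{Exceptional bundles}\label{exc}
An exceptional bundle is a stable bundle $E$ with $\Ext^1(E,E)=0$. It is determined by its slope, so $E_s^*=E_{-s}$ and $E_s(1)=E_{s+1}$. By \cite{DL} (see \cite[\S2]{Hui}), the exceptional slopes are the values of an increasing function $\varepsilon$ on the dyadic rationals which fixes every element of $\frac12\ZZ$. The notation $\gamma=\alpha\cdot\beta$ means that
\[(\alpha,\gamma,\beta)=\left(\varepsilon\Big(\frac{u}{2^q}\Big),\ \varepsilon\Big(\frac{2u+1}{2^{q+1}}\Big),\ \varepsilon\Big(\frac{u+1}{2^q}\Big)\right)\]
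for some integers $u$ and $q\geq0$ if $\gamma\notin\ZZ$, and that $(\alpha,\beta)=(\gamma-1,\gamma+1)$ if $\gamma\in\ZZ$.

\begin{theorem}[Dr\'ezet {\cite[Theorem 6]{Dr}}]\label{drezet}
If $r\leq s$ are exceptional slopes, then $\Ext^1(E_r,E_s)=0$.
\end{theorem}

\begin{remark}
For the reader's convenience, here is how this follows from the construction of exceptional bundles by mutation. The \textit{order} of a slope is the least $q\geq0$ for which it has the form $\varepsilon(u/2^q)$; induct on the sum of the orders of $r$ and $s$. The cases $r=s$ and $r,s\in\ZZ$ are clear. Otherwise, after dualizing, we may assume that $s=\alpha\cdot\beta\notin\ZZ$ has order at least that of $r$, which forces $r\leq\alpha$. Mutation gives a sequence $0\to K\to E_\alpha^n\to E_s\to0$, with $K$ exceptional and $K(3)$ a quotient of a power of $E_\beta$ (\cite{Dr}; see \cite[\S2]{Hui}). Now $\Ext^1(E_r,E_\alpha)=0$ by induction, and $\Ext^2(E_r,K)=\Hom(K,E_{r-3})^*=0$ by stability.
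\end{remark}

\subsection{Generalized Gaeta resolutions and Bridgeland stability}\label{gaeta}
Write any of \eqref{pos}, \eqref{neg}, \eqref{zero} as
\begin{equation}\label{WF}
0\longrightarrow W\overset{f}{\longrightarrow}F\longrightarrow U\longrightarrow0.
\end{equation}
In the three cases, respectively, put
\[S=E_{-\gamma}^m,\qquad S=F/f(E_{-\alpha-3}^k),\qquad S=E_{-\beta}^l.\]
The map $F\to U$ induces a map $S\to U$, which we complete to a triangle $S\to U\to Q\to\cdot$ in $D^b(\PP^2)$, the \textit{Gaeta triangle}. Thus $Q$ is $[E_{-\alpha-3}^k\to E_{-\beta}^l]$, $E_{-\gamma-3}^m[1]$ or $E_{-\alpha-3}^k[1]$.

\medskip\noindent
Let $M(\xi)$ have Picard rank $2$, and let $\gamma$ be the controlling exceptional slope of $\xi$ \cite[Definition 3.2]{CHW}. We quote two facts from \cite[\S5]{CHW}; see in particular Proposition 5.3 and Theorem 5.7 there, and also \cite{LZ}. First, a general $U\in M(\xi)$ has Resolution \eqref{pos}, \eqref{neg} or \eqref{zero} according as $\chi(U\otimes E_\gamma)$ is positive, negative or zero, with exponents depending only on $\xi$. We call this the generalized Gaeta resolution of $\xi$. Second, the Gaeta triangle of a general $U$ is its destabilizing sequence along the collapsing wall. This wall depends only on the Chern characters of $S$ and $U$, so every sheaf with the same resolution defines the same wall.

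\section{Proof of Theorem \ref{main}}\label{proof}

\noindent
We first prove the criterion. Part (c) is a special case of it, and Parts (a) and (b) follow by regrouping blocks.

\subsection{A criterion for minimal cones}

\begin{lem}\label{summands}
Let $V$ be a vector bundle and $a\in\ZZ$.
\begin{enumerate}
\item[(i)] If $\OO(-a)$ is a summand of $V^1$, then $H^1(V(a))\neq0$.
\item[(ii)] If $\OO(-a)$ is a summand of $V_0$ or of $V^0$, then $H^1(V\otimes\Omega(a))\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The map $V^0\to V^1$ is minimal, so the section $1$ of the summand $\OO\subset V^1(a)$ does not lift to $V^0(a)$. Its image in $H^1(V(a))$ is therefore nonzero.

(ii) The Euler sequence, tensored with $V(a)$, gives an exact sequence
\[H^0(V(a-1))^3\xrightarrow{\ (x,y,z)\ }H^0(V(a))\longrightarrow H^1(V\otimes\Omega(a)).\]
A summand $\OO(-a)$ of $V_0$ is a minimal generator of degree $a$, so it is not in the image of the first map, and the last group is nonzero. If $\OO(-a)$ is a summand of $V^0$, then $\OO(a)$ is a summand of $(V^*)_0$. Hence $H^1(V^*\otimes\Omega(-a))\neq0$, and this group is Serre dual to $H^1(V\otimes\Omega(a))$.
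\end{proof}

\begin{prop}\label{criterion}
Let $F$ and $W$ be vector bundles with $\Sigma(F)\cap\Sigma(W)=\emptyset$. Then every map $f\colon W\to F$ equals $pCi$ for some minimal map $C\colon W^0\to F_0$. Consequently, a torsion-free sheaf $U$ fits into a sequence \eqref{WF} if and only if $U_\bullet$ is an $(F,W)$-cone.
\end{prop}

\begin{proof}
If $\OO(-a)$ is a summand of $W^1$, then $a\in\Sigma(W)$ by Lemma \ref{summands}(i), so $H^1(F(a))=0$. Thus $\Ext^1(W^1,F)=0$, and $f$ extends to a map $W^0\to F$. Since $\Ext^1(W^0,F_1)=0$, the extension lifts to a map $C\colon W^0\to F_0$. A nonzero constant entry of $C$ would require a common summand $\OO(-a)$ of $W^0$ and $F_0$. By Lemma \ref{summands}(ii), this would put $a-\frac32$ in both $\Sigma(W)$ and $\Sigma(F)$. So $C$ is minimal.

If $f$ is injective with cokernel $U$, then the cone of $C$ resolves $U$ by \eqref{snake}. Its blocks $A$, $B$, $C$ are minimal, so it is $U_\bullet$. Conversely, if $U_\bullet$ is an $(F,W)$-cone, then \eqref{snake} is the required sequence.
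\end{proof}

\begin{lem}\label{disjoint}
In each of \eqref{pos}, \eqref{neg} and \eqref{zero}, we have $\Sigma(F)\cap\Sigma(W)=\emptyset$.
\end{lem}

\begin{proof}
Since $\Sigma$ takes direct sums to unions, it suffices to show that $\Sigma(E_{-s})$ and $\Sigma(E_{-r-3})$ are disjoint whenever $r<s$ are two of the slopes $\alpha,\gamma,\beta$.

Suppose $r$ and $s$ are integers, so that $s-r\leq2$. Among the bundles $\OO(a)$ and $\Omega(a)$, only $\Omega$ has nonzero $H^1$. The two sets are therefore $\{s-\frac32\}$ and $\{r+\frac32\}$, which are disjoint.

Otherwise, $r=\varepsilon(v/2^j)$ and $s=\varepsilon((v+1)/2^j)$ for some integers $v$ and $j\geq1$. As $\varepsilon$ is increasing and fixes $\frac12\ZZ$, every $t\in\frac12\ZZ$ satisfies $t\geq s$ or $t\leq r$. By Theorem \ref{drezet} and Serre duality,
\begin{align*}
H^1(E_{-s}\otimes E_t)&=\Ext^1(E_s,E_t)=0&&\text{if }t\geq s,\\
H^1(E_{-r-3}\otimes E_t)&\cong\Ext^1(E_t,E_r)^*=0&&\text{if }t\leq r.\qedhere
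\end{align*}
\end{proof}

\subsection{The exceptional case}

\begin{proof}[Proof of Theorem \ref{main}, Part (c)]
By Proposition \ref{criterion} and Lemma \ref{disjoint}, in all three cases
\begin{equation}\label{key}
\text{$U$ has the resolution \eqref{WF}}\iff\text{$U_\bullet$ is an $(F,W)$-cone.}
\end{equation}
For Resolution \eqref{zero}, this is Part (c).
\end{proof}

\begin{example}
For the Hilbert scheme of $2896$ points \cite[Example 3.1]{LLR}, one has $\alpha=\frac{373}{5}$ and $\beta=\frac{970}{13}$. The criterion applies because both slopes lie between $\frac{149}{2}$ and $75$. The resolutions of the two bundles, of ranks $5$ and $13$, are not needed.
\end{example}

\subsection{The positive case}

\begin{proof}[Proof of Theorem \ref{main}, Part (a)]
Here $F=E_{-\beta}^l\oplus E_{-\gamma}^m$ and $W=E_{-\alpha-3}^k$. Let $B_\beta$ and $B_\gamma$ be the maps of $(E_{-\beta}^l)_\bullet$ and $(E_{-\gamma}^m)_\bullet$. The condition on $U_\bullet$ in Part (a) says that its matrix can be written as
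\[M=\left(\begin{array}{cc|c}0&0&A\\ \hline 0&B_\beta&*\\ B_\gamma&N&*\end{array}\right).\]
By \eqref{key}, we must show that this is the same as being an $(F,W)$-cone. Such a cone has the displayed form with $N=0$. Conversely, for any $N$, the lower left $2\times2$ block is injective and its cokernel is an extension of $E_{-\beta}^l$ by $E_{-\gamma}^m$. The extension splits by Theorem \ref{drezet}, and the block is minimal because $M$ is. So this block is the map of $F_\bullet$, and $U_\bullet$ is an $(F,W)$-cone.
\end{proof}

\subsection{The negative case}

\begin{proof}[Proof of Theorem \ref{main}, Part (b)]
Now $F=E_{-\beta}^l$ and $W=E_{-\gamma-3}^m\oplus E_{-\alpha-3}^k$. Let $A_\gamma$ and $A_\alpha$ be the maps of $(E_{-\gamma-3}^m)^\bullet$ and $(E_{-\alpha-3}^k)^\bullet$. The condition in Part (b) says that the matrix of $U_\bullet$ can be written as
\[M=\left(\begin{array}{c|cc}0&0&A_\gamma\\ 0&A_\alpha&N\\ \hline B&*&*\end{array}\right).\]
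An $(F,W)$-cone has this form with $N=0$. Conversely, for any $N$, the upper right $2\times2$ block is a minimal surjection whose kernel is an extension of $E_{-\gamma-3}^m$ by $E_{-\alpha-3}^k$. The extension splits by Theorem \ref{drezet}, so this block is the map of $W^\bullet$. Hence $U_\bullet$ is an $(F,W)$-cone, and \eqref{key} applies.
\end{proof}

\subsection{The collapsing wall and the base locus}

\begin{proof}[End of the proof of Theorem \ref{main}]
Given \eqref{WF}, write $f=pCi$ as in Proposition \ref{criterion}. Then $U_\bullet$ is the cone of $C$, with $N=0$ in the matrices above. Consider the subcomplex of $U_\bullet$ given by $B_\gamma$ in case (a), by $\left(\begin{smallmatrix}0&A_\alpha\\ B&*\end{smallmatrix}\right)$ in case (b), and by $B$ in case (c). This subcomplex is $S_\bullet$. In case (b), that follows from \eqref{snake} applied to the injection $f|_{E_{-\alpha-3}^k}$.

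By \eqref{snake}, the augmentation $U_0\to U$ restricts on $F_0$ to the composite $F_0\to F\to U$. So the inclusion $S_\bullet\subset U_\bullet$ represents the map $S\to U$ of the Gaeta triangle, and $U_\bullet/S_\bullet$ represents $Q$. The inclusion is split in each degree, so $U_\bullet$ is the mapping cone of the connecting map $(U_\bullet/S_\bullet)[-1]\to S_\bullet$.
\end{proof}

\begin{proof}[Proof of Theorem A]
A general $U\in M(\xi)$ has the generalized Gaeta resolution of $\xi$ and is destabilized by $S$ along the collapsing wall (Section \ref{gaeta}). By Theorem \ref{main}, $U_\bullet$ contains $S_\bullet$. The stable base locus of a chamber of effective classes is a proper closed subset of the irreducible variety $M(\xi)$, so a general $U$ also avoids it. Both conditions therefore hold on a common dense open set.
\end{proof}

\begin{thebibliography}{LLR21}

\bibitem[CHW]{CHW} I. Coskun, J. Huizenga and M. Woolf, \textit{The effective cone of the moduli space of sheaves on the plane}, J. Eur. Math. Soc. 19 (2017), 1421--1467; arXiv:1401.1613.

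\bibitem[Dr]{Dr} J.-M. Dr\'ezet, \textit{Fibr\'es exceptionnels et suite spectrale de Beilinson g\'en\'eralis\'ee sur $\PP_2(\mathbb C)$}, Math. Ann. 275 (1986), 25--48.

\bibitem[DL]{DL} J.-M. Dr\'ezet and J. Le Potier, \textit{Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. (4) 18 (1985), 193--243.

\bibitem[E]{E} D. Eisenbud, \textit{The geometry of syzygies}, Graduate Texts in Mathematics 229, Springer, 2005.

\bibitem[Ho]{Ho} G. Horrocks, \textit{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) 14 (1964), 689--713.

\bibitem[Hui]{Hui} J. Huizenga, \textit{Effective divisors on the Hilbert scheme of points in the plane and interpolation for stable bundles}, J. Algebraic Geom. 25 (2016), 19--75; arXiv:1210.6576.

\bibitem[Laz]{Laz} R. Lazarsfeld, \textit{A sampling of vector bundle techniques in the study of linear series}, in Lectures on Riemann surfaces (Trieste, 1987), World Scientific, 1989, 500--559.

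\bibitem[LLR21]{LLR21} M. Leal, C. Lozano Huerta and T. Ryan, \textit{Minimal free resolutions of sheaves on the projective plane and the stable base locus decomposition of their moduli spaces}, arXiv:2110.15346.

\bibitem[LLR]{LLR} M. Leal, C. Lozano Huerta and T. Ryan, \textit{Geometry of syzygies of sheaves on $\PP^2$ via interpolation and Bridgeland stability}, arXiv:2407.00526.

\bibitem[LZ]{LZ} C. Li and X. Zhao, \textit{Birational models of moduli spaces of coherent sheaves on the projective plane}, Geom. Topol. 23 (2019), 347--426.

\end{thebibliography}

\end{document}
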